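\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}

\title[A Weyl law for the Choquard equation]{A Weyl law and high energy solutions for the Choquard equation with an external potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Choquard equation
\[
-\Delta u+Vu=(I_\alpha*u^2)u\quad\text{in }\RN,
\]
where $N\ge3$, $\max\{0,N-4\}<\alpha<N$ and $V$ is a bounded potential tending to $1$ at infinity. We prove that its minimax levels obey the Weyl law $c_k\sim\frac14(k/\tau)^{1-\alpha/N}$, and we identify the constant $\tau$. The sublinear growth prevents high energy solutions from splitting. We deduce that the equation has infinitely many solutions for every even potential, with no assumption on its sign, size, regularity, rate of convergence or spectrum. The same holds for classes of nonsymmetric potentials with attractive or repulsive tails. After rescaling, the densities of these solutions approach compactly supported profiles. For $N=3$ and $\alpha=2$ the profile is the Lane--Emden polytrope of index $\frac12$.
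\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the Choquard equation
\begin{equation}\label{general}
-\Delta u+Vu=(I_\alpha*|u|^p)|u|^{p-2}u,\qquad u\in H^1(\RN).
\end{equation}
Here $N\ge3$, $I_\alpha(x)=A_\alpha|x|^{\alpha-N}$ is the kernel of $(-\Delta)^{-\alpha/2}$, and throughout
\begin{equation}\label{V}
V\in L^\infty(\RN),\qquad \lim_{|x|\to\infty}V(x)=1 .
\end{equation}
For $N=3$ and $\alpha=p=2$ the equation models the polaron, the one-component plasma and self-gravitating matter; see the survey \cite{MV17}.

Ground states are by now well understood. For $V\equiv1$ they exist when $\frac{N+\alpha}N<p<\frac{N+\alpha}{N-2}$ \cite{Lieb,MV13}, and uniqueness of the positive solution has recently been proved for $p\ge2$ \cite{FLZ}; see also \cite{XZZ}. At the lower critical exponent $p=\frac{N+\alpha}N$ their existence depends on thresholds for the potential, found by Moroz and Van Schaftingen \cite{MV15} and by Cassani, Van Schaftingen and Zhang \cite{CVZ}. The latter authors ask whether solutions survive where ground states do not, and whether a nontrivial kernel of $-\Delta+V$ is a true obstruction.

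Behind these problems lies a general question, open also in the physical case. For which potentials \eqref{V} does \eqref{general} have solutions above the ground state level, and what do they look like? Infinitely many solutions are known when a continuous group of symmetries restores compactness, by work of Lions \cite{Lions} and of Cingolani, Clapp and Secchi \cite{CCS}. With finite symmetry, or none, the results we know of give finitely many solutions under one-sided conditions on the rate at which $V$ approaches its limit \cite{CCS,CS,MPS}. This is the pattern of the theorem of Bahri and Lions \cite{BL97} for the local equation. In all these works the potential is compared with the weak interaction between distant ground states.

We use a different source of compactness, which appears only at high energy and is due to the nonlocal term. We treat the quadratic equation
\begin{equation}\label{eq}
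-\Delta u+Vu=(I_\alpha*u^2)u\quad\text{in }\RN,\qquad \la:=N-\alpha\in(0,\min\{4,N\}).
\end{equation}
The condition on $\la$ says that $p=2$ lies strictly between the two critical exponents. Write $D(f)=\int_{\RN}(I_\alpha*f)f$. The energy and the associated quotient are
\[
J(u)=\frac12\int_{\RN}\bigl(|\nabla u|^2+Vu^2\bigr)-\frac14D(u^2),\qquad
F(u)=\frac{\int_{\RN}|\nabla u|^2+Vu^2}{D(u^2)^{1/2}},
\]
so that $\max_{s\in\R}J(su)=\frac14F(u)_+^2$. The quotient is defined on the projective space $\PP$ of $H^1(\RN)$. The cohomology of $\PP$ with $\mathbb Z_2$ coefficients is the polynomial ring on a class $w$ of degree one. The minimax levels given by the Fadell--Rabinowitz index \cite{FR} are
\[
\sigma_k=\inf\bigl\{s\in\R: w^{k-1}\ne0\text{ on }\{F<s\}\bigr\},\qquad c_k=\tfrac14(\sigma_k)_+^2 .
\]
When $-\Delta+V$ is positive, $c_1$ is the mountain pass level.

The behaviour of $c_k$ is governed by a problem of Thomas--Fermi type. Let $\HH=\{I_{\alpha/2}*g:g\in L^2(\RN)\}$, with norm $\|I_{\alpha/2}*g\|_*=\|g\|_2$. Set $\kappa_N=|B_1|/(2\pi)^N$ and
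\begin{equation}\label{tau}
T(\Phi)=\kappa_N\int_{\RN}(\Phi-1)_+^{N/2},\qquad \tau=\sup_{\|\Phi\|_*\le1}T(\Phi).
\end{equation}
We shall see that the set $\MM$ of radial maximizers is nonempty and compact. Each $\Phi\in\MM$ is the potential of a compactly supported density:
\begin{equation}\label{EL}
\Phi=I_\alpha*\rho_\Phi,\qquad \rho_\Phi=a(\Phi-1)_+^{\frac N2-1}\quad\text{for some }a>0 .
\end{equation}

Our first result is a Weyl law.

\begin{theorem}\label{thm1}
For every potential satisfying \eqref{V},
\[
\lim_{k\to\infty}k^{-\la/N}c_k=\tfrac14\,\tau^{-\la/N}.
\]
\end{theorem}

Since $\la<N$, one large cluster carries more topology than two smaller ones of the same total energy. The gain is a fixed fraction of the total, whereas the effect of the potential is of lower order, however slowly it converges. This leads to our existence theorem.

We say that $V$ has a \emph{monotone tail} if, outside some ball, $V$ is of class $C^1$ with bounded gradient and
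\begin{equation}\label{tail}
|x\cdot\nabla V|\ge c_V|x||\nabla V|\ \text{ with }c_V>0,\qquad
\lim_{|x|\to\infty}e^{a|x|}|\nabla V(x)|=\infty\ \text{ for all }a>0 .
\end{equation}
The tail is \emph{attractive} if $x\cdot\nabla V>0$ for large $|x|$, and \emph{repulsive} otherwise.

\begin{theorem}\label{thm2}
Let $V$ satisfy \eqref{V} and one of the following conditions:
\begin{itemize}
\item[(a)] $V(-x)=V(x)$;
\item[(b)] $V$ has an attractive tail;
\item[(c)] $V$ has a repulsive tail and $|x|^{\la+1}|\nabla V(x)|\to\infty$ as $|x|\to\infty$;
\item[(d)] $V$ has a repulsive tail, $|x|^{\la+1}|\nabla V(x)|\to0$ as $|x|\to\infty$, and $\inf V>0$.
\end{itemize}
Then \eqref{eq} has infinitely many solutions. More precisely, for every large $L$ there are a solution $u_L$, a point $y_L$ and $\Phi_L\in\MM$ such that, as $L\to\infty$,
\begin{equation}\label{profile}
L^{-\la}J(u_L)\to\tfrac14,\qquad D\bigl(L^\alpha u_L(y_L+L\,\cdot)^2-\rho_{\Phi_L}\bigr)\to0 .
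\end{equation}
If $V\equiv1$ or {\rm(b)} holds, every positive $c_k$ is a critical value of $J$. Under {\rm(b)} the number of pairs $\pm u$ of solutions with $J(u)\le E$ is at least $(\tau+o(1))(4E)^{N/\la}$ as $E\to\infty$.
\end{theorem}

In case (a) nothing is required beyond \eqref{V} and evenness. In cases (a)--(c) the operator $-\Delta+V$ may be indefinite or have a kernel. Cases (b)--(d) need no symmetry or smallness. They include all potentials \eqref{V} with $\inf V>0$ and $\nabla V=\nabla(a|x|^{-m})+o(|x|^{-m-1})$, where $a\ne0$ and $m>0$, except when $a>0$ and $m=\la$.

For the Newtonian kernel the profile and the constant can be computed.

\begin{theorem}\label{thm3}
Let $\alpha=2$ and $N\in\{3,4,5\}$. Let $\theta$ be the radial solution of the Lane--Emden equation $-\Delta\theta=\theta_+^{N/2-1}$ with $\theta(0)=1$. Let $\xi$ be its zero and $\omega=-\xi\theta'(\xi)$. Then $\MM$ consists of a single function, whose density is a multiple of $\theta(\xi|x|/r_0)_+^{N/2-1}$, and
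\[
r_0^{N-2}=\frac{6-N}{4(N-2)|\mathbb S^{N-1}|},\qquad
\tau=\kappa_N|\mathbb S^{N-1}|\,\frac{(N-2)^{N/2}\,\omega^{2-N/2}\,r_0^N}{(6-N)\,\xi^2}.
\]
In particular, for $N=3$,
\[
\lim_{k\to\infty}\frac{c_k^3}{k}=\frac{32\pi^4\xi^2}{3\sqrt\omega}.
\]
\end{theorem}

With the values tabulated in \cite{Cha}, the last formula reads $c_k\approx18.9\,k^{1/3}$.

Weyl laws for nonlinear spectra go back to ideas of Gromov \cite{Gr}. They have been proved for the volume spectrum \cite{LMN} and for the $p$-Laplacian \cite{Maz}, with constants that are in general unknown. Stellar profiles are known to arise as limits of many-body or mixed quantum states \cite{LY,CHS}. In \eqref{profile} the profile arises from a single real wave function.

The proofs borrow three ideas. Bahri and Lions \cite{BL88} and Tanaka \cite{Ta} bounded minimax levels from below by combining the Morse index with an eigenvalue counting inequality. We show that for \eqref{eq} this argument can be made asymptotically exact, and that the Morse index then determines the shape of the solution. The attractive form of \eqref{tail}, and its use in a local Pohozaev identity, come from the work of Cerami, Devillanova and Solimini \cite{CDS} on the local equation. For repulsive tails we differentiate a minimax level with respect to a parameter, in the spirit of Struwe \cite{St}.

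We do not settle the general question raised above. The Morse index fixes the shape of the solution but not its position, and conditions (a)--(d) serve only to control the position.

\begin{problem}
Does \eqref{eq} have a nontrivial solution for every potential satisfying \eqref{V}?
\end{problem}

Nor do we treat other exponents. Scaling suggests that the levels of \eqref{general} grow like $k^{1-\frac{\alpha}{N(p-1)}}$. This power vanishes exactly at the lower critical exponent studied in \cite{CVZ}.

\begin{problem}
Do Theorems \ref{thm1} and \ref{thm2} have analogues for all $\frac{N+\alpha}N<p<\frac{N+\alpha}{N-2}$?
\end{problem}

\section{Proof of Theorem \ref{thm1}}

Integrals are over $\RN$ unless indicated otherwise. We write $\|u\|$ for the $H^1$ norm, $\phi_u=I_\alpha*u^2$, and $q=2N/\la$. Note that $q>\max\{2,N/2\}$. The Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} and the identity $I_\alpha=I_{\alpha/2}*I_{\alpha/2}$ give
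\begin{equation}\label{hls}
\|\Phi\|_q\le C\|\Phi\|_*,\qquad \|I_\alpha*f\|_*^2=D(f)\le C\|f\|_{q'}^2,\qquad \int\Phi f\le\|\Phi\|_*D(f)^{1/2},
\end{equation}
where $2<2q'<\frac{2N}{N-2}$. Since $D(u^2)\ge A_\alpha(2r)^{-\la}(\int_{B_r}u^2)^2$ for all $r>0$, assumption \eqref{V} yields, for every $\delta>0$,
\begin{equation}\label{Vsmall}
\int|V-1|u^2\le\delta\int u^2+C_\delta D(u^2)^{1/2}.
\end{equation}
We denote by $F_\infty(u)=\|u\|^2/D(u^2)^{1/2}$ the quotient for $V\equiv1$. We begin with the limit problem.

\begin{lemma}\label{limit}
One has $0<\tau<\infty$. If $\limsup\|\Phi_j\|_*\le1$ and $\liminf T(\Phi_j)\ge\tau$, then a subsequence of suitable translates $\Phi_j(\cdot+y_j)$ converges in $\HH$ to an element of $\MM$. If the $\Phi_j$ are even, one can take $y_j=0$. The set $\MM$ is compact. Its elements are positive, continuous and radially nonincreasing, and they satisfy \eqref{EL}.
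\end{lemma}

\begin{proof}
We have $T(\Phi)\le C\|\Phi\|_q^q$. Replacing $\Phi$ by $\Phi(\cdot/L)$ multiplies $T(\Phi)$ by $L^N$ and $\|\Phi\|_*^2$ by $L^\la$. Hence $0<\tau<\infty$ and
\begin{equation}\label{Tineq}
T(\Phi)\le\tau\|\Phi\|_*^q\quad\text{for all }\Phi\in\HH .
\end{equation}

By H\"older's inequality, $|\{\Phi_j>1\}|\ge c>0$ for large $j$. Let $\Pi$ be the Fourier projection onto frequencies less than $1/h$, so that $\|\Phi_j-\Pi\Phi_j\|_2\le Ch^{\alpha/2}$. For a fixed small $h$ there are therefore points $y_j$ with $\Pi\Phi_j(y_j)\ge\frac12$. The linear form $\Phi\mapsto\Pi\Phi(0)$ is continuous on $\HH$. So a subsequence of $\Phi_j(\cdot+y_j)$ converges weakly and almost everywhere to some $\Phi\ne0$.

The function $\psi(s)=\kappa_N(s-1)_+^{N/2}$ satisfies $|\psi'(s)|\le C|s|^{q-1}$, so the Brezis--Lieb lemma \cite{BrL} applies to $T$. With $b=\|\Phi\|_*^2\in(0,1]$, it gives together with \eqref{Tineq}
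\[
\tau\le\tau b^{q/2}+\tau(1-b)^{q/2}.
\]
As $q>2$, we get $b=1$. Thus the convergence is strong and $\Phi$ is a maximizer.

Every maximizer satisfies the Euler--Lagrange equation \eqref{EL}. In particular $\Phi=I_{\alpha/2}*g$ with $g>0$. Let $f=\psi'(\Phi)$, let $\hat\psi$ be the Legendre transform of $\psi$, and let $f^*,g^*$ be the symmetric decreasing rearrangements. By Young's and Riesz's inequalities,
\[
\tau\ge T(I_{\alpha/2}*g^*)\ge\int f^*(I_{\alpha/2}*g^*)-\int\hat\psi(f^*)\ge\int f\Phi-\int\hat\psi(f)=\tau .
\]
The equality case of Riesz's inequality \cite[Theorem 3.9]{LL} shows that $\Phi$ is a translate of a radially nonincreasing function. Hence $\rho_\Phi$ has compact support. The exponent $\frac N2-1<q-1$ in \eqref{EL} is subcritical, so the usual bootstrap shows that $\Phi$ is bounded and continuous.

After adjusting $y_j$, the limit $\Phi$ belongs to $\MM$. If the $\Phi_j$ are even, then also $\Phi_j(\cdot-y_j)\to\Phi$. Hence $\Phi(\cdot+2y_j)\to\Phi$, which forces $y_j\to0$. Applied to sequences in $\MM$, this proves compactness.
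\end{proof}

Fix $\Phi_0\in\MM$ and write $\{\Phi_0>1\}=B_{r_0}$. Let $E_L\subset H^1_0(B_{r_0L})$ be the negative spectral subspace of the Dirichlet operator $-\Delta+1-\Phi_0(\cdot/L)$, and let $E_L^{\rm ev}$ be its subspace of even functions. The classical Weyl asymptotics \cite[Section XIII.15]{RS}, on the ball and on a half ball, give
\begin{equation}\label{dimE}
\dim E_L=(\tau+o(1))L^N,\qquad \dim E_L^{\rm ev}\ge\tfrac12(\tau+o(1))L^N
\end{equation}
as $L\to\infty$. For $u\in E_L$ we have $\|u\|^2\le\int\Phi_0(\cdot/L)u^2$. So by \eqref{hls} and \eqref{Vsmall}, every translate $u$ of a nonzero element of $E_L$ satisfies, uniformly,
\begin{equation}\label{test}
\|u\|^2\le\|\Phi_0\|_\infty\int u^2,\qquad F_\infty(u)\le L^{\la/2},\qquad F(u)\le(1+o(1))L^{\la/2}.
\end{equation}

The next lemma is the key estimate. It shows that neither the potential nor the nonlocal part of $J''(u)$ contributes to the Morse index at leading order.

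\begin{lemma}\label{index}
For every $\eta>0$ there are $\delta>0$ and $L_0$ with the following property. Let $L\ge L_0$, let $u\in H^1(\RN)$ satisfy $D(u^2)\le2L^\la$ and $\int u^2\le2L^\la$, and set $\Phi=\phi_u(L\,\cdot)$. If the quadratic form
\[
Q(v)=\int\bigl(|\nabla v|^2+(V-\delta-\phi_u)v^2\bigr)-2D(uv)
\]
is nonpositive on a subspace $W\subset H^1(\RN)$, then $\dim W\le(T(\Phi)+\eta)L^N$. If $u$ and the elements of $W$ are even, then $\dim W\le\frac12(T(\Phi)+\eta)L^N$.
\end{lemma}

\begin{proof}
Let $\delta\le\frac1{12}$ and $h>0$. With $p_s$ the heat kernel, split
\[
I_\alpha=\frac1{\Gamma(\alpha/2)}\Bigl(\int_0^{(hL)^2}+\int_{(hL)^2}^\infty\Bigr)s^{\frac\alpha2-1}p_s\ud s=K_1+K_2 .
\]
Both kernels are positive and have positive Fourier transforms. Put $\phi_i=K_i*u^2$ and $\Phi_i=\phi_i(L\,\cdot)$, so that $0\le\Phi_i\le\Phi$. The density $\rho=L^\alpha u(L\,\cdot)^2$ satisfies $\Phi=I_\alpha*\rho$, $D(\rho)\le2$ and $\int\rho\le2$. The Fourier multiplier that maps $\rho$ to $\Phi_1$ is bounded both by $Ch^\alpha$ and by the symbol of $I_\alpha$. Hence
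\begin{equation}\label{split}
\|\Phi\|_q\le C,\qquad\|\Phi_1\|_2^2\le Ch^\alpha,\qquad \|\Phi_2\|_\infty+h\|\nabla\Phi_2\|_\infty\le Ch^{-\la}.
\end{equation}

Let $S$ be the operator $v\mapsto u\,(K_2*(uv))$ on $L^2(\RN)$. By the Cauchy--Schwarz inequality, $D(uv)\le\int\phi_1v^2+\int vSv$. Therefore
\[
Q(v)\ge Q_1(v)+Q_2(v)+Q_3(v)+\delta\int v^2,
\]
where
\begin{align*}
Q_1(v)&=\int(1-\delta)|\nabla v|^2+(1-5\delta-\phi_2)v^2,\\
Q_2(v)&=\int\delta|\nabla v|^2+(2\delta-|V-1|-3\phi_1)v^2,\\
Q_3(v)&=\delta\int v^2-2\int vSv .
\end{align*}
If $Q_i\ge0$ on a subspace of codimension $n_i$, then $\dim W\le n_1+n_2+n_3$.

The operator $S$ is nonnegative and has trace $K_2(0)\int u^2\le Ch^{-\la}$. So we can take $n_3\le Ch^{-\la}/\delta$.

By the Cwikel--Lieb--Rozenblum inequality \cite[Theorem XIII.12]{RS}, an operator $-\Delta-U$ has at most $C\int U_+^{N/2}$ negative eigenvalues. With \eqref{split} and the inequalities of H\"older and Chebyshev, this gives
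\begin{align*}
n_2&\le C\delta^{-N/2}\Bigl(\int(|V-1|-\delta)_+^{N/2}+L^N\int(3\Phi_1-\delta)_+^{N/2}\Bigr)\\
&\le C_\delta+C\delta^{-N/2}(h^\alpha\delta^{-2})^{1-\la/4}L^N .
\end{align*}

For $Q_1$, choose $\ell=\ell(h,\delta)$ so that $\Phi_2$ oscillates by at most $\delta$ on each cube of the grid $\ell\mathbb Z^N$. Impose Neumann conditions on these cubes, dilated by $L$. A cube on which $\min\Phi_2=m$ contributes at most
\[
\kappa_N(\ell L)^N\Bigl(\frac{m-1+6\delta}{1-\delta}\Bigr)_+^{N/2}+C_{h,\delta}L^{N-1}
\]
negative eigenvalues, and none if $m\le\frac12$. At most $C\ell^{-N}$ cubes have $m>\frac12$. Summing, and using $\Phi_2\le\Phi$ and $\|\Phi\|_q\le C$, we get
\[
n_1\le(T(\Phi)+C\delta)L^N+C_{h,\delta}L^{N-1}.
\]
In the even case opposite cubes impose the same linear conditions on $v$, so this bound can be halved. It remains to choose $\delta$, then $h$, and then $L_0$.
\end{proof}

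We shall apply Lemma \ref{index} to critical points on balls. With a view to Section \ref{sec3}, we allow small modifications of $F$. Let $\PP_R$ be the projective space of $H_0^1(B_R)$, regarded as the unit sphere modulo sign. We call \emph{admissible} a functional on $\PP_R$ of the form
\[
\tilde F(u)=F(u)+D(u^2)^{-1/2}\,\Psi\Bigl(\int f_0u^2,\dots,\int f_{N+2}u^2\Bigr).
\]
Here $f_0=1$, $f_i\in L^\infty(B_R)$, and $\Psi$ is real analytic and positively homogeneous of degree one on $(0,\infty)\times\R^{N+2}$. When $V$ is even we also admit the restriction of $F$ to even functions, and refer to this as the even case.

We have $\tilde F\ge F_\infty-C$, with $C$ depending on $R$, $\Psi$ and the $f_i$. So $\tilde F$ is bounded below, and $D(u^2)$ and $\int u^2$ are bounded away from zero on its sublevel sets in the unit sphere. By Rellich's theorem, $\tilde F$ satisfies the Palais--Smale condition, and its Hessian is a compact perturbation of a positive multiple of the identity. At a critical point $u$, let $i(u)$ be the largest dimension of a subspace on which the Hessian is nonpositive.

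We use the following standard result; see \cite{Vi} and \cite[Chapter 10]{Gh}. Homology is taken with $\mathbb Z_2$ coefficients.

\begin{lemma}\label{morse}
Let $\tilde F$ be a $C^2$ functional on a complete Hilbert manifold $X$. Assume that it is bounded below, satisfies the Palais--Smale condition and has Fredholm Hessians. Let $B\subset X$ be compact, possibly empty, and let $0\ne\mathfrak z\in H_n(X,B)$. Let $c$ be the infimum, over the cycles representing $\mathfrak z$, of the maximum of $\tilde F$ on their support. If $c>\sup_B\tilde F$, there is a critical point $u$ with $\tilde F(u)=c$ and $i(u)\ge n$.
\end{lemma}

We always normalize a critical point at a positive level by $D(u^2)^{1/2}=\tilde F(u)$. It is then a critical point of $\tilde J=J+\frac12\Psi$, and it solves
\begin{equation}\label{tildeeq}
-\Delta u+\tilde Vu=\phi_uu\ \text{ in }B_R,\qquad \tilde V=V+\sum_i(\partial_i\Psi)f_i .
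\end{equation}
Moreover $\tilde J\le\frac14\tilde F_+^2$, with equality at $u$. So $\tilde J''(u)\le0$ on a subspace of dimension $i(u)$. Imposing the conditions $\int f_iuv=0$ removes the terms containing $\Psi''$. Hence
\begin{equation}\label{hess}
\int\bigl(|\nabla v|^2+(\tilde V-\phi_u)v^2\bigr)-2D(uv)\le0
\end{equation}
on a subspace of dimension at least $i(u)-N-3$.

We measure the distance to the limit profiles by
\[
d_L(u,y)=\min_{\Phi\in\MM}\|\phi_u(y+L\,\cdot)-\Phi\|_*
=\min_{\Phi\in\MM}D\bigl(L^\alpha u(y+L\,\cdot)^2-\rho_\Phi\bigr)^{1/2}.
\]
Since $\MM$ is compact, $d_L$ is lower semicontinuous under weak $H^1$ convergence of $u$ and convergence of $y$. Also
\begin{equation}\label{dL}
\bigl|L^{-\la/2}D(u^2)^{1/2}-1\bigr|\le d_L(u,y).
\end{equation}

\begin{lemma}\label{rigid}
There are $m_0,r_1>0$ with the following property. For every $\eta\in(0,\frac14)$ there are $\delta\in(0,\frac18)$ and $L_0$, independent of $R$ and of the admissible functional $\tilde F$, such that if $L\ge L_0$ and $u$ is a critical point with
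\[
\tilde V\ge V-\delta,\qquad 0<\tilde F(u)\le(1+\delta)L^{\la/2},\qquad i(u)\ge(1-\delta)\tau L^N,
\]
then, for some $y\in\RN$,
\begin{equation}\label{good}
d_L(u,y)\le\eta,\qquad m_0L^\la\le\int u^2\le\|u\|^2\le2L^\la,\qquad \int_{|x-y|>r_1L}u^2\le\eta\int u^2 .
\end{equation}
In the even case it suffices that $i(u)\ge\frac12(1-\delta)\tau L^N$, and one can take $y=0$.
\end{lemma}

\begin{proof}
Testing \eqref{tildeeq} with $u$ and using \eqref{Vsmall}, we find for large $L$
\begin{equation}\label{norm}
\tfrac34\|u\|^2+\int(\tilde V-V+\delta)u^2\le D(u^2)+CD(u^2)^{1/2}\le\tfrac32L^\la .
\end{equation}
Let $\Phi=\phi_u(L\,\cdot)$, so that $\|\Phi\|_*\le1+\delta$. By \eqref{hess} and Lemma \ref{index}, $T(\Phi)\ge\tau-o(1)$. Here and in the rest of this proof $o(1)$ tends to zero uniformly as $\delta\to0$ and $L\to\infty$. Lemma \ref{limit} now gives $y$, equal to $0$ in the even case, and $\Phi_*\in\MM$ with $\|\phi_u(y+L\,\cdot)-\Phi_*\|_*=o(1)$.

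Choose $r_1$ such that all elements of $\MM$ are at most $\frac14$ outside $B_{r_1/2}$. Fix $f\in C_c^\infty(B_{r_1})$ with $0\le f\le1$ and $f=1$ on $B_{r_1/2}$. By \eqref{hls},
\[
L^{-\la}\int u^2\ge\int f\rho_{\Phi_*}-o(1).
\]
The last integral is a continuous positive function on the compact set $\MM$. This gives $m_0$.

Finally let $\zeta=1-f((\cdot-y)/L)$ and test \eqref{tildeeq} with $\zeta^2u$. Using \eqref{Vsmall}, \eqref{hls} and $D(\zeta^2u^2)\le D(u^2)$, we obtain
\[
\tfrac34\int\zeta^2u^2\le\int\phi_u\zeta^2u^2+\int|\nabla\zeta|^2u^2+CL^{\la/2}\le\tfrac14\int\zeta^2u^2+o(1)L^\la .
\]
This proves the last inequality in \eqref{good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Define $\sigma_k^R$ like $\sigma_k$, with $\PP_R$ in place of $\PP$. It is the minimax level of the generator of $H_{k-1}(\PP_R)$. Cycles have compact support, so multiplication by cut-off functions shows that $\sigma_k^R\downarrow\sigma_k$ as $R\to\infty$.

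Assume first that $V\equiv1$, so that $\sigma_k>0$. Put $L=(k/\tau)^{1/N}$. By \eqref{dimE} there is $L'=(1+o(1))L$ with $\dim E_{L'}\ge k$. Then \eqref{test} gives $\sigma_k^R\le(1+o(1))L^{\la/2}$ for all $R\ge r_0L'$. Lemma \ref{morse} provides a critical point at level $\sigma_k^R$ with $i(u)\ge k-1$. By Lemma \ref{rigid} and \eqref{dL}, $\sigma_k^R\ge(1-o(1))L^{\la/2}$, uniformly in $R$. Hence
\[
\sigma_k=(1+o(1))(k/\tau)^{\la/(2N)} .
\]
For general $V$, \eqref{Vsmall} gives $|F-F_\infty|\le\delta F_\infty+C_\delta$ for every $\delta>0$, so the same asymptotics hold.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec3}

In cases (a) and (b) the solutions will be limits of minimax critical points on large balls. A repulsive tail would push these critical points towards the boundary. In cases (c) and (d) we therefore need a minimax class that also contains translations.

\subsection{A minimax class for repulsive tails}
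We first record how critical levels depend on a parameter.

\begin{lemma}\label{deriv}
Let $\tilde F_t=\tilde F_0+t\dot F$ be admissible on $\PP_R$ for $t$ in a compact interval. Let $u_t$ be critical points of $\tilde F_t$ such that $c(t)=\tilde F_t(u_t)$ is Lipschitz continuous. Then, for almost every $t$,
\[
\inf_s\dot F(u_s)\le c'(t)\le\sup_s\dot F(u_s).
\]
\end{lemma}

\begin{proof}
Let $c$ be differentiable at $t$, and let $t_j\to t$ with $t_j\ne t$. The function $\dot F$ and its gradient are bounded along $u_{t_j}$. So $\tilde F_t(u_{t_j})\to c(t)$ and $\|\tilde F_t'(u_{t_j})\|=O(|t_j-t|)$. A subsequence of $u_{t_j}$ therefore converges in $\PP_R$ to a critical point $u$ of $\tilde F_t$ at level $c(t)$.

Since $\tilde F_t$ is analytic with Fredholm Hessian, the {\L}ojasiewicz--Simon inequality \cite{Si,Chi} gives $|\tilde F_t(v)-c(t)|\le C\|\tilde F_t'(v)\|^{1+\kappa}$ for $v$ near $u$, with some $\kappa>0$. Consequently
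\[
c(t_j)-c(t)=(t_j-t)\dot F(u_{t_j})+o(|t_j-t|).\qedhere
\]
\end{proof}

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$, and set $\chi_R(x)=\chi(|x|/R)$. Consider the modified equation
\begin{equation}\label{mod}
-\Delta u+\bigl(V-t\chi_R+\e|x-\bar x|^2\bigr)u=\phi_uu,\qquad \bar x=\frac{\int xu^2}{\int u^2}.
\end{equation}
Terms containing $\bar x$ are omitted when $\e=0$. The next lemma uses only \eqref{V}.

\begin{lemma}\label{approx}
For every $\eta>0$ there is $L_0$ such that, whenever $L\ge L_0$, $R\ge L^2$ and $0\le\e\le L^{-3}$, equation \eqref{mod} has for some $t\in[0,\frac18]$ a solution $u\in H^1(\RN)$ with
\[
\|u\|^2\le2L^\la,\qquad \e\int|x-\bar x|^2u^2\le2L^\la,\qquad \inf_yd_L(u,y)\le\eta .
\]
\end{lemma}

\begin{proof}
We work on $\PP_{R'}$ with $R'\ge4R$. Put $\sigma=L^{\la/2}$ and $k=\dim E_L$. In this proof $o(1)$ refers to $L\to\infty$ and is uniform in $R$, $R'$, $\e$ and $t$. Define
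\[
m(u)=\frac{\int u^2}{D(u^2)^{1/2}},\qquad s(u)=\frac{\int\chi_Ru^2}{\int u^2},\qquad \beta(u)=\frac{\int\chi_R\frac x{|x|}u^2}{\int u^2}.
\]
Let $\vartheta=\min\{m_0/4,\,1/\|\Phi_0\|_\infty\}$. Decreasing $\eta$ if necessary, fix $A>0$ with $3(4\eta+\frac1{4A})\le\vartheta/4$. Take $\delta$ from Lemma \ref{rigid} and set $t_0=\delta/(1+3A)$. For $t\in[0,t_0]$ consider the admissible functionals
\[
F_t=F+\e\,\frac{\int|x-\bar x|^2u^2}{D(u^2)^{1/2}}-t\,s\,m,\qquad G_t=F+t\,(A|\beta|^2-s)\,m .
\]
The corresponding potentials $\tilde V$ are
\[
V-t\chi_R+\e|x-\bar x|^2\qquad\text{and}\qquad V-t\chi_R+tA\Bigl(2\chi_R\,\beta\cdot\frac x{|x|}-|\beta|^2\Bigr),
\]
and both are at least $V-\delta$. Both functionals are bounded below by $\frac34F_\infty-C$, with $C$ depending only on $V$, $N$ and $\alpha$. Their derivatives in $t$ are bounded by a multiple of $F_\infty$. So their minimax levels are Lipschitz continuous in $t$. At a critical point that satisfies \eqref{good}, inequality \eqref{dL} gives
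\begin{equation}\label{mbound}
m_0\sigma/2\le m(u)\le3\sigma .
\end{equation}

\medbreak
\textbf{Step 1.} Let $g(t)$ be the minimax level of $G_t$ for the generator of $H_{k-1}(\PP_{R'})$. We claim that
\begin{equation}\label{glower}
g(t)\ge(1-\vartheta t/4-o(1))\sigma .
\end{equation}
By Theorem \ref{thm1}, $g(t)>0$ and $g(0)\ge(1-o(1))\sigma$. Since $G_t=F$ on $E_L$, we also have $g(t)\le(1+o(1))\sigma$. So Lemmas \ref{morse} and \ref{rigid} give a critical point $u$ at level $g(t)$ that satisfies \eqref{good}.

The functions $\chi_R$ and $\chi_Rx/|x|$ oscillate by $O(L/R)=o(1)$ on $B_{r_1L}(y)$. Hence $s(u)\le|\beta(u)|+4\eta$, and by \eqref{mbound}
\[
\partial_tG_t(u)=(A|\beta|^2-s)\,m\ge-\Bigl(\frac1{4A}+4\eta\Bigr)m\ge-\frac{\vartheta\sigma}4 .
\]
Lemma \ref{deriv} now gives \eqref{glower}.

\medbreak
\textbf{Step 2.} Let $\PP(E_L)$ be the projective space of $E_L$, and define
\[
\gamma:\PP(E_L)\times\overline B_1\to\PP_{R'},\qquad \gamma(u,z)=u(\cdot-3Rz).
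\]
Let $B=\gamma(\PP(E_L)\times\partial B_1)$. Let $\mathfrak z\in H_{k-1+N}(\PP_{R'},B)$ be the image of the fundamental class, and let $b(t)$ be its minimax level for $F_t$. We claim that, for $t\in[t_0/4,t_0]$ and large $L$,
\begin{equation}\label{chain}
\sup_BF_t<g(t)\le b(t)\le(1+o(1))\sigma .
\end{equation}
On the range of $\gamma$ the term containing $\e$ is $O(\sigma/L)$, so the last inequality follows from \eqref{test}. On $B$ we have $s=1$, and \eqref{test} gives $F_t\le(1-\vartheta t+o(1))\sigma$ there. Together with \eqref{glower} this proves the first inequality.

For $|z|=1$ we have $\beta(\gamma(u,z))\cdot z>0$. So if $\iota$ generates $H^N(\RN,\RN\setminus\{0\})$, the class $w^{k-1}\smile\beta^*\iota$ takes the value $1$ on $\mathfrak z$. In particular $\mathfrak z\ne0$.

Suppose that $b(t)<g(t)$. Choose $a<g(t)$ larger than $b(t)$ and $\sup_BF_t$. Then $\mathfrak z$ is represented in $(X,B)$, where $X=\{F_t<a\}$. Since $G_t\le F_t$ where $\beta=0$, the open sets
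\[
X_1=X\cap\{\beta\ne0\}\supset B,\qquad X_2=X\cap\{G_t<a\}
\]
cover $X$. The class $\beta^*\iota$ comes from $H^*(X,X_1)$. As $a<g(t)$, the class $w^{k-1}$ comes from $H^*(X,X_2)$. Their product therefore vanishes in $H^*(X,B)$, a contradiction. This proves \eqref{chain}.

\medbreak
\textbf{Step 3.} By \eqref{chain} and Lemmas \ref{morse} and \ref{rigid}, for each $t\in[t_0/4,t_0]$ there is a critical point $u_t$ of $F_t$ at level $b(t)$ that satisfies \eqref{good}. Suppose that $s(u_t)>\frac12$ for all these $t$. Then $\partial_tF_t(u_t)\le-\vartheta\sigma$ by \eqref{mbound}, and Lemma \ref{deriv} gives
\[
b(t_0)\le(1-3\vartheta t_0/4+o(1))\sigma .
\]
This contradicts \eqref{glower} and \eqref{chain}.

So for some $t$ we have a solution of \eqref{mod} in $B_{R'}$ with $s(u)\le\frac12$. By \eqref{good} its centre satisfies $|y|\le3R$. By \eqref{norm}, $\e\int|x-\bar x|^2u^2\le2L^\la$. If $\e>0$, these two bounds show that $\bar x$ and $\int|x|^2u^2$ remain bounded as $R'\to\infty$, so the formula for $\bar x$ passes to the limit. A weak limit as $R'\to\infty$ solves \eqref{mod} in $\RN$. It satisfies the stated estimates by lower semicontinuity.
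\end{proof}

\subsection{Compactness}
We now show that no part of an approximate solution can escape to infinity. The reason is that the forces acting on the outermost part cannot balance.

\begin{lemma}\label{compact}
Let $R\to\infty$ along a sequence. Let $u_R$ be bounded in $H^1(\RN)$, with $D(u_R^2)$ bounded away from zero. Assume one of the following, where $t=t_R\in[0,\frac18]$:
\begin{itemize}
\item[(i)] {\rm(b)} holds or $V\equiv1$, and $u_R\in H^1_0(B_R)$ solves \eqref{eq} in $B_R$;
\item[(ii)] {\rm(c)} holds, and $u_R$ solves \eqref{mod} in $\RN$ with $\e=0$;
\item[(iii)] {\rm(d)} holds, $u_R$ solves \eqref{mod} in $\RN$ with $\e=1/R$, and $\e\int|x-\bar x|^2u_R^2$ is bounded.
\end{itemize}
Then a subsequence, translated if $V\equiv1$, converges in $L^2(\RN)$ to a solution $u$ of \eqref{eq}, and $\phi_{u_R}\to\phi_u$ in $\HH$. In case {\rm(i)} the convergence holds in $H^1(\RN)$.
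\end{lemma}

\begin{proof}
We drop the index $R$. Let $\tilde V$ be the potential in the equation and $\Omega$ its domain. Constants are independent of $R$.

\medbreak
\textbf{Step 1.} Fix $v_0>0$ and a compact set $K$ such that $\tilde V\ge3v_0$ outside $K$ for large $R$. We take $K=\emptyset$ in case (iii) and when $V\equiv1$. We have $-\Delta|u|\le(C+\phi_u)|u|$ in $\RN$, and $\phi_u$ is bounded in $L^q$ with $q>N/2$. So $u$ and $\phi_u$ are uniformly bounded.

Consider the compact set $\Sigma=\{\phi_u\ge v_0\}$. For $0<h<r$,
\[
\phi_u(x)\le Ch^\alpha+Ch^{-\la}\int_{B_r(x)}u^2+Cr^{-\la}.
\]
Hence there are $r,c>0$ such that
\begin{equation}\label{mass}
\int_{B_r(x)}u^2\ge c\quad\text{for all }x\in\Sigma .
\end{equation}
In particular $\Sigma$ is covered by a bounded number of balls of radius $2r$.

The set $\Sigma\cup K$ is nonempty because $u\ne0$. Let $d$ be the distance to it. Where $d>0$ we have $\tilde V-\phi_u\ge2v_0$. Testing the equation with $e^{2\sqrt{v_0}\min\{d,n\}}u$ and letting $n\to\infty$, we obtain
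\begin{equation}\label{agmon}
\int e^{2\sqrt{v_0}\,d}\bigl(|\nabla u|^2+(1+|\tilde V|)u^2\bigr)\le C .
\end{equation}

\medbreak
\textbf{Step 2.} Let $\mathbf e$ be a unit vector. Let $\zeta$ be a smooth nondecreasing function of $x\cdot\mathbf e$, with values in $[0,1]$ and bounded gradient, supported where $V$ is $C^1$. Multiplying the equation by $2\zeta\partial_{\mathbf e}u$ and integrating gives
\begin{multline}\label{force}
\int\zeta u^2\partial_{\mathbf e}\tilde V+\mathcal A+\int_{\partial\Omega}\zeta|\nabla u|^2\,\nu\cdot\mathbf e\\
=\int\partial_{\mathbf e}\zeta\,\bigl(2|\partial_{\mathbf e}u|^2-|\nabla u|^2-(\tilde V-\phi_u)u^2\bigr).
\end{multline}
Here $\nu$ is the outer normal and $\mathcal A=-\int\zeta u^2\partial_{\mathbf e}\phi_u$. By symmetrization,
\[
\mathcal A=\frac\la2\iint(\zeta(x)-\zeta(z))\frac{(x-z)\cdot\mathbf e}{|x-z|^2}I_\alpha(x-z)u(x)^2u(z)^2\ud x\ud z,
\]
and the integrand is nonnegative.

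\medbreak
\textbf{Step 3.} Assume that $V$ has a monotone tail. We show that $\Sigma$ stays bounded. Otherwise, along a subsequence, $\varrho=\max_\Sigma|x|\to\infty$. Let the maximum be attained at $\varrho\mathbf e$. By \eqref{tail} we can fix a small $\kappa>0$ such that, on the cap
\[
\mathcal C=\{x\cdot\mathbf e>(1-\kappa)\varrho,\ |x|<(1+\kappa)\varrho\},
\]
$\partial_{\mathbf e}V$ has the sign of $x\cdot\nabla V$ and $|\partial_{\mathbf e}V|\ge\frac12c_V|\nabla V|$.

By Step 1 there is an interval $(a,a+5b)\subset((1-\kappa)\varrho,\varrho)$, with $b\ge c\varrho$, such that the slab $\{a<x\cdot\mathbf e<a+5b\}$ does not meet $\Sigma$. Take $\zeta=0$ for $x\cdot\mathbf e\le a+2b$ and $\zeta=1$ for $x\cdot\mathbf e\ge a+3b$, with $|\nabla\zeta|\le1$. Then $d\ge c\varrho$ on the middle three fifths of the slab and on $\operatorname{supp}\zeta\setminus\mathcal C$. So \eqref{force} and \eqref{agmon} give
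\begin{equation}\label{balance}
\pm P+\mathcal A+\int_{\partial\Omega}\zeta|\nabla u|^2\,\nu\cdot\mathbf e+Z-Y=O(e^{-c\varrho}),
\end{equation}
with the plus sign for an attractive tail, where
\[
P=\int_{\mathcal C}\zeta u^2|\partial_{\mathbf e}V|,\qquad Y=t\int\zeta u^2\partial_{\mathbf e}\chi_R,\qquad Z=2\e\int\zeta u^2\,(x-\bar x)\cdot\mathbf e .
\]
The boundary term and $Y$ are nonnegative because $x\cdot\mathbf e>0$ on $\operatorname{supp}\zeta$. The term $Z$ is nonnegative because it is a multiple of the covariance of two nondecreasing functions of $x\cdot\mathbf e$. By \eqref{mass} at $\varrho\mathbf e$,
\[
c\inf_{\mathcal C}|\nabla V|\le P\le C\sup_{\mathcal C}|\nabla V| .
\]
In particular \eqref{tail} rules out $P=O(e^{-c\varrho})$.

In case (i) we have $Y=Z=0$, so \eqref{balance} gives $P=O(e^{-c\varrho})$, a contradiction.

In case (ii), \eqref{balance} gives $P\le\mathcal A+O(e^{-c\varrho})$. The pairs with $|x-z|\ge b$ contribute $O(\varrho^{-\la-1})$ to $\mathcal A$. The other pairs with $\zeta(x)\ne\zeta(z)$ lie in the middle three fifths of the slab, and contribute at most $C\int_{\{d\ge c\varrho\}}\phi_uu^2=O(e^{-c\varrho})$. Thus $P=O(\varrho^{-\la-1})$, which contradicts (c).

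In case (iii), suppose first that $\Sigma$ meets $\{x\cdot\mathbf e\le a\}$. Then \eqref{mass}, used on both sides of the slab, gives $\mathcal A\ge c\varrho^{-\la-1}$ and $\int|x-\bar x|^2u^2\ge c\varrho^2$. Hence $\varrho\le C\sqrt R$. So $d\ge\varrho$ on the support of $\chi_R$, and $Y=O(e^{-c\varrho})$. Now \eqref{balance} gives $P\ge c\varrho^{-\la-1}$, which contradicts (d).

If instead $\Sigma$ does not meet that half-space, then $d\ge2b$ wherever $\zeta<1$, because $K=\emptyset$. So $\mathcal A=O(e^{-c\varrho})$. Writing $Z=2\e\int(\zeta-1)u^2(x-\bar x)\cdot\mathbf e$ and using the Cauchy--Schwarz inequality, we also get $Z=O(e^{-c\varrho})$. Thus $P=O(e^{-c\varrho})$, again a contradiction.

\medbreak
\textbf{Step 4.} Assume that $V\equiv1$. We show that the diameter $\varrho$ of $\Sigma$ stays bounded. Otherwise let $\mathbf e$ be the direction of a diameter, and choose between its endpoints a slab of width $c\varrho$ that avoids $\Sigma$. After shrinking the slab and possibly reversing $\mathbf e$, it lies in $\{x\cdot\mathbf e>0\}$. Then \eqref{balance} holds with $P=Y=Z=0$, while $\mathcal A\ge c\varrho^{-\la-1}$. This is impossible. So after translations $\Sigma$ stays bounded in this case too.

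\medbreak
\textbf{Step 5.} By \eqref{agmon}, a subsequence now converges in $L^2$, hence in $L^{2q'}$, and the Riesz potentials converge in $\HH$. In case (iii) the point $\bar x$ stays bounded. So $\tilde V-V\to0$ locally uniformly, and the limit solves \eqref{eq} in the limit of the domains.

This limit is $\RN$, except possibly when $V\equiv1$, where it may be a half-space. In that event \eqref{force} with $\zeta\equiv1$ shows that $\nabla u=0$ on the boundary, so the extension by zero still solves \eqref{eq} in $\RN$. Finally, in case (i) the identity $\|u\|^2=D(u^2)+\int(1-V)u^2$ gives convergence of the $H^1$ norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\textbf{Step 1.} Solutions satisfy $J(u)=\frac14D(u^2)$. By \eqref{dL}, to prove \eqref{profile} it is enough to find, for each $\eta>0$ and all large $L$, a solution with $\inf_yd_L(u,y)\le\eta$.

In case (a), let $k=\dim E_L^{\rm ev}$ and $R\ge r_0L$. The $k$-th minimax level of $F$ among the even functions in $H_0^1(B_R)$ lies between $\sigma_k>0$ and $(1+o(1))L^{\la/2}$. By \eqref{dimE} and Lemmas \ref{morse} and \ref{rigid}, there is a solution in $B_R$ with $\|u\|^2\le2L^\la$ and $d_L(u,0)\le\eta$. A weak limit as $R\to\infty$ solves \eqref{eq} and satisfies $d_L(u,0)\le\eta$.

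In case (b), let $k=\dim E_L$. The same lemmas give critical points at level $\sigma_k^R$ that satisfy \eqref{good}, and we pass to the limit by Lemma \ref{compact}(i).

In cases (c) and (d), we take the solutions of Lemma \ref{approx} with $\e=0$ and $\e=1/R$ respectively. We let $R\to\infty$ using Lemma \ref{compact}(ii) and (iii).

\medbreak
\textbf{Step 2.} Let $V\equiv1$ or let (b) hold, and let $\sigma_k>0$. Normalized critical points at level $\sigma_k^R$ are bounded in $H^1(\RN)$ as $R\to\infty$, by \eqref{Vsmall}. Lemma \ref{compact}(i) gives a solution with $J(u)=\frac14\sigma_k^2=c_k$.

\medbreak
\textbf{Step 3.} Assume (b). By Theorem \ref{thm1}, the lower bound on the number of solutions follows from this claim: if $\sigma_k>0$ and the set $\mathcal K\subset\PP$ of critical points at level $\sigma_k$ is finite, then $\sigma_{k+1}>\sigma_k$.

Let $U_r$ be the open $r$-neighbourhood of $\mathcal K$. The Hessian of $F$ on $H^1(\RN)\setminus\{0\}$ is coercive up to a compact form. So on a small ball around a representative of each point of $\mathcal K$,
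\begin{equation}\label{monot}
\langle F'(v)-F'(v'),v-v'\rangle\ge c\|v-v'\|^2-C\|\Pi(v-v')\|^2
\end{equation}
for some projection $\Pi$ of finite rank. Fix $r$ so small that these balls cover $U_{4r}$ and that $w$ vanishes on $U_{4r}$.

Suppose that $v_R\in U_{3r}\cap\PP_R$, that $F(v_R)\to\sigma_k$, and that the gradient of $F|_{\PP_R}$ at $v_R$ tends to zero as $R\to\infty$. Applying \eqref{monot} to $v_R$ and a cut-off of its weak limit shows that a subsequence converges strongly, necessarily to a point of $\mathcal K$. Combining this with Lemma \ref{compact}(i), we find $c>0$ and $0<\delta<cr$ such that, for all large $R$, in the set $\{|F-\sigma_k|\le\delta\}\cap\PP_R$:
\begin{itemize}
\item all critical points of $F|_{\PP_R}$ lie in $U_r$;
\item the gradient of $F|_{\PP_R}$ has norm at least $c$ on $U_{3r}\setminus U_r$.
\end{itemize}

Consider a descending gradient line in $\PP_R$ that starts below the level $\sigma_k+\delta$. By the Palais--Smale condition it enters the open set $U_r\cup\{F<\sigma_k-\delta\}$. Crossing $U_{3r}\setminus U_r$ above the level $\sigma_k-\delta$ would lower $F$ by at least $2cr>2\delta$. So from then on the line stays in $U_{3r}\cup\{F<\sigma_k-\delta\}$.

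The flow therefore deforms every compact subset of $\{F<\sigma_k+\delta\}\cap\PP_R$ into this union, on which $w\smile w^{k-1}=0$. Hence $\sigma_{k+1}^R\ge\sigma_k+\delta$ for all large $R$, and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

It remains to solve the limit problem for the Newtonian kernel.

\begin{proof}[Proof of Theorem \ref{thm3}]
For $\alpha=2$ we have $\|\Phi\|_*^2=\int|\nabla\Phi|^2$. Let $\Phi\in\MM$ and write $\{\Phi>1\}=B_{r_0}$. By \eqref{EL}, $\Phi$ is of class $C^1$ and equals $(r_0/|x|)^{N-2}$ outside $B_{r_0}$. Inside this ball, scaling and uniqueness for the radial initial value problem give
\[
\Phi(x)=1+b\,\theta(\xi|x|/r_0)\quad\text{for some }b>0 .
\]
Matching derivatives at $|x|=r_0$ yields $b\omega=N-2$. The energy and Pohozaev identities for $\theta$ on $B_\xi$ give
\[
\int_{B_\xi}|\nabla\theta|^2=\int_{B_\xi}\theta^{N/2}=\frac{|\mathbb S^{N-1}|\,\xi^{N-2}\omega^2}{6-N}.
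\]
Adding the contributions of the ball and of its complement, we find
\[
1=\int|\nabla\Phi|^2=|\mathbb S^{N-1}|\,r_0^{N-2}\Bigl(\frac{(N-2)^2}{6-N}+N-2\Bigr)=\frac{4(N-2)}{6-N}|\mathbb S^{N-1}|\,r_0^{N-2}.
\]
This determines $r_0$, and hence $\Phi$. Finally,
\[
\tau=\kappa_Nb^{N/2}(r_0/\xi)^N\int_{B_\xi}\theta^{N/2},
\]
which is the stated formula. For $N=3$ we get $r_0=3/(16\pi)$ and $\tau=3\sqrt\omega/(2048\pi^4\xi^2)$. Theorem \ref{thm1} then gives $c_k^3/k\to1/(64\tau)=32\pi^4\xi^2/(3\sqrt\omega)$.
\end{proof}

\end{document}
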